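\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\F{{\mathbb F}}
\def\E{{\mathbb E}}
\def\Cay{{\mathrm{Cay}}}
\def\ord{{\mathrm{ord}}}
\def\eps{\varepsilon}

\title{A Finiteness Theorem for Strongly Regular Cayley Graphs\\ from Cyclotomic Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Schmidt and White conjectured that, apart from two classical families, exactly eleven strongly regular graphs arise as Cayley graphs of a single cyclotomic class. We bound the order of any graph outside the two families in terms of the ratio $m$ of its two eigenvalue multiplicities. If the class has order $N$ and the field has $q$ elements, then $\log N\ll_\eps(\log m)^{1+\eps}$ and $\log q\ll_\eps(\log m)^{2+\eps}$. The result is unconditional, and holds in every characteristic $p$ and for every index of $\langle p\rangle$ in $\Z_N^\ast$. Thus the conjecture is true, up to finitely many graphs, throughout the range $m\le\exp((\log N)^{1-\eps})$. One always has $m<\sqrt N$, and the eleven known graphs have $m\le4$. The main new tool is a lower bound for sine sums over small subgroups of $\Z_N^\ast$, which replaces the explicit evaluation of Gauss sums.
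\end{abstract}

\section{Introduction}

We take the basic facts on strongly regular graphs from \cite{BH}, and those on Gauss sums from \cite{BEW}. The dictionary between strongly regular Cayley graphs and two-weight codes can be found in \cite{CK}, and \cite{MWX} surveys the role of cyclotomy in the subject.

Let $p$ be a prime, $q=p^f$, and $\gamma$ a primitive element of $\F_q$. Let $N>1$ be a divisor of $(q-1)/(p-1)$, and let $C_i=\gamma^i\langle\gamma^N\rangle$, $i\in\Z_N$, be the cyclotomic classes of order $N$. Write $\psi$ for the canonical additive character of $\F_q$. The restricted eigenvalues of $\Cay(\F_q,C_0)$ are the Gauss periods $\psi(C_i)$, each counted $(q-1)/N$ times. So the graph is strongly regular exactly when the Gauss periods take two values. This is also the condition that governs two-weight irreducible cyclic codes \cite{SW}. Two infinite families are classical:
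\begin{itemize}
\item[(i)] the \emph{subfield examples}, where $C_0\cup\{0\}$ is a subfield of $\F_q$;
\item[(ii)] the \emph{semi-primitive examples}, where $-1$ is a power of $p$ modulo $N$; see \cite{BMW}.
\end{itemize}
We call $\Cay(\F_q,C_0)$ \emph{sporadic} if it is strongly regular and belongs to neither family. For a sporadic graph, let $m$ be the larger of the two restricted eigenvalue multiplicities divided by the smaller, rounded up to an integer. For the associated code, this is the ratio of the frequencies of the two nonzero weights, rounded up. Table~\ref{tab} lists the known sporadic graphs. The integer $k$ in the table is defined in Lemma~\ref{param}.

\begin{table}[h]
\caption{The known sporadic graphs.}\label{tab}
\[
\begin{array}{|c||c|c|c|c|c|c|c|c|c|c|c|}
\hline
N&11&19&35&37&43&67&107&133&163&323&499\\ \hline
p&3&5&3&7&11&17&3&5&41&3&5\\ \hline
f&5&9&12&9&7&33&53&18&81&144&249\\ \hline
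k&1&1&2&1&1&1&3&2&1&4&3\\ \hline
m&2&2&2&4&2&2&2&4&2&2&2\\ \hline
\end{array}
\]
\end{table}

\begin{conjecture}[Schmidt and White \cite{SW}]\label{conj}
Every sporadic graph appears in Table~\ref{tab}.
\end{conjecture}

These graphs are the starting points of many constructions. Feng, Momihara and Xiang \cite{FMX} used index $2$ Gauss sums to turn the entries $N=35,323$ into infinite families of strongly regular graphs, and the entries $N=19,67,107,163,499$ into infinite families of Paley type partial difference sets and skew Hadamard difference sets. Entries of higher index were treated in \cite{GXY,Mo}. The computer searches in \cite{FMX} found no further starting points, and Conjecture~\ref{conj} would explain this.

Schmidt and White \cite{SW} gave an arithmetic criterion for strong regularity. They also verified their conjecture, assuming the generalized Riemann hypothesis, when $\langle p\rangle$ has index $2$ in $\Z_N^\ast$. Aubry and Langevin \cite{AL} removed the hypothesis in the index $2$ case with $p=2$ and $N$ prime. Recently Feng, Hollmann, Li and Xiang \cite{FHLX} verified the conjecture for irreducible cyclic codes with a non-standard permutation automorphism group. For general index no explicit evaluation of the Gauss sums is available, and we know of no published finiteness theorem.

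In this paper we prove such a theorem, uniformly in the characteristic and the index.

\begin{theorem}\label{main}
For every $\eps>0$ there is a constant $c_\eps$ with the following property. Let $\Cay(\F_q,C_0)$ be sporadic, and let $m_0$ be the largest divisor of $m$ prime to $p$. Then $m_0\ge2$, and
\[
\log N\le c_\eps(\log m_0)^{1+\eps},\qquad \log q\le c_\eps(\log m_0)^{2+\eps}.
\]
\end{theorem}

\begin{corollary}\label{cor}
For every $\eps>0$, only finitely many sporadic graphs satisfy
\[
m\le\exp\bigl((\log N)^{1-\eps}\bigr).
\]
In particular, only finitely many sporadic graphs have $m$ below any given bound.
\end{corollary}

Every sporadic graph has $m<\sqrt N$. So, apart from finitely many, a counterexample to Conjecture~\ref{conj} must satisfy $(\log N)^{1-\eps}<\log m<\frac12\log N$. We do not exclude this remaining range, and our constants are ineffective. Conjecture~\ref{conj} itself therefore stays open.

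The proof runs as follows. Strong regularity makes all the Gauss sums highly divisible by $p$. By theorems of Stickelberger and Davenport, it follows that the sums $\sum_{h\in\langle p\rangle}\sin(2\pi hj/N)$ are all small. On the other hand, $m$ or $-m$ lies in $\langle p\rangle$. We show that a subgroup of $\Z_N^\ast$ which contains both $p$ and an unrelated small integer always has a large sine sum (Theorem~\ref{sine}).

Throughout, $e(y)=\exp(2\pi iy)$, and $A\ll B$ means $|A|\le CB$ for a constant $C$ depending only on the subscripts shown.

\section{Gauss sums and sawtooth sums}

For a multiplicative character $\chi$ of $\F_q$, let $G(\chi)=\sum_{x\in\F_q^\ast}\chi(x)\psi(x)$. If $\chi$ is nontrivial, then $|G(\chi)|^2=q$. Let $\{x\}$ be the fractional part of $x$. Put $((x))=\{x\}-\frac12$ for $x\notin\Z$ and $((x))=0$ for $x\in\Z$. Define
\[
W(j)=\sum_{i=0}^{f-1}\Bigl(\!\Bigl(\frac{jp^i}{N}\Bigr)\!\Bigr),\qquad j\in\Z_N .
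\]
Note that $W(-j)=-W(j)$. We need the following two classical results.

\begin{theorem}[Stickelberger; see {\cite[Chapter 11]{BEW}}]\label{stick}
Fix an extension $\ord_p$ of the $p$-adic valuation to the algebraic numbers, with $\ord_p(p)=1$. There is a character $\chi$ of order $N$ such that
\[
\ord_p G(\chi^{-j})=\frac f2+W(j)\qquad\text{for all nonzero } j\in\Z_N .
\]
\end{theorem}

\begin{theorem}[Davenport \cite{Da}; see also \cite{BT}]\label{dav}
Let $\mu$ be the M\"obius function. For every $A>0$, uniformly for $x\in\R$ and $T\ge2$,
\[
\sum_{n\le T}\frac{\mu(n)}{n}((nx))=-\frac1\pi\sin2\pi x+O_A\bigl((\log T)^{-A}\bigr).
\]
\end{theorem}

For a subgroup $H$ of $\Z_N^\ast$, set
\[
Z_H(j)=\sum_{h\in H}\sin\frac{2\pi hj}{N},\qquad M(H)=\max_{j\in\Z_N}|Z_H(j)|.
\]
The next lemma is a quantitative form of a principle familiar from the theory of pure Gauss sums (see \cite{Ao}): the function $W$ cannot vanish identically outside the semi-primitive case.

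\begin{lemma}\label{upper}
Let $H=\langle p\rangle\le\Z_N^\ast$ and assume $-1\notin H$. Let $k\ge0$ be an integer such that $|W(j)|\le k/2$ for all $j$. Then $k\ge1$, and for every $\eps>0$,
\[
f\ll_\eps k^{2+\eps},\qquad M(H)\ll_\eps k^{1+\eps}.
\]
\end{lemma}

\begin{proof}
Put $s=f/|H|$, a positive integer. Since $H\cap-H=\emptyset$, orthogonality gives $\frac1N\sum_jZ_H(j)^2=|H|/2$. Hence $sM(H)\ge\sqrt{f/2}$. Summing Theorem~\ref{dav} over $x=jp^i/N$, $0\le i<f$, we get
\[
sZ_H(j)=-\pi\sum_{n\le T}\frac{\mu(n)}nW(nj)+O_A\bigl(f(\log T)^{-A}\bigr).
\]
Therefore
\[
\sqrt{f/2}\le sM(H)\le\frac{\pi k}2(1+\log T)+O_A\bigl(f(\log T)^{-A}\bigr).
\]
Letting $T\to\infty$ rules out $k=0$. Now take $A>2$ and $\log T=f^{1/A}$. Then $\sqrt f\ll sM(H)\ll_Akf^{1/A}$, so $f\ll_Ak^{2A/(A-2)}$ and $M(H)\ll_Ak^{A/(A-2)}$. The lemma follows on taking $A$ large.
\end{proof}

\section{Bounds for sporadic strongly regular graphs}

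\subsection{The parameters of a sporadic graph}

The following lemma is essentially the necessity half of the criterion of Schmidt and White \cite{SW}, rewritten in terms of $m$. We include a proof.

\begin{lemma}\label{param}
Let $\Cay(\F_q,C_0)$ be sporadic, and let $H=\langle p\rangle\le\Z_N^\ast$. The two restricted eigenvalues differ by a power $p^t$ of $p$. With $k=f-2t$, the following hold.
\begin{itemize}
\item[(i)] $k\ge1$, and $|W(j)|\le k/2$ for all $j\in\Z_N$.
\item[(ii)] $N=(p^km^2-1)/(m-1)$, with $2\le m\le p^k$ and $p^km<N$. In particular $m<\sqrt N$.
\item[(iii)] $m$ or $-m$ lies in $H$.
\item[(iv)] $m$ is not a power of $p$.
\end{itemize}
\end{lemma}

\begin{proof}
The Gauss periods are rational integers, because $\F_p^\ast\subseteq C_0$. They take two values, so we can write $\psi(C_i)=a+\Theta$ for $i\in I$ and $\psi(C_i)=a$ for $i\notin I$. Here $a$ and $\Theta\ne0$ are integers, and $u:=|I|$ satisfies $1\le u\le N/2$. Summing over $i$ gives
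\begin{equation}\label{sum}
Na+\Theta u=-1.
\end{equation}
For a nontrivial $\chi$ with $\chi^N=1$ we have
\begin{equation}\label{gauss}
G(\chi)=\Theta\sum_{i\in I}\chi(\gamma^i).
\end{equation}
So $q/\Theta^2$ is an algebraic integer. Hence $\Theta=\pm p^t$ with $k=f-2t\ge0$, and the sum in \eqref{gauss} has absolute value $p^{k/2}$. Parseval's identity on $\Z_N$ now yields
\begin{equation}\label{pars}
u(N-u)=p^k(N-1).
\end{equation}

(i) By \eqref{gauss} and Theorem~\ref{stick}, $f/2+W(j)\ge t$ for all $j\neq0$. As $W$ is odd, $|W(j)|\le k/2$. The graph is not semi-primitive, so Lemma~\ref{upper} gives $k\ge1$.

(ii) Since $p\nmid N$, exactly one of $u$ and $N-u$ is prime to $p$. By \eqref{pars} that number divides $N-1$, and it is a proper divisor because $k\ge1$. So it is less than $N/2$, and it must be $u$. Thus $m':=(N-1)/u$ is an integer, and $m'\ge2$. The ratio of the two multiplicities is $(N-u)/u=m'-1+1/u$, so $m'=m$. Now \eqref{pars} reads $u(m-1)+1=p^km$, that is,
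\[
u=p^k+\frac{p^k-1}{m-1}.
\]
In particular $m-1$ divides $p^k-1$. Together with $N=um+1$, this gives (ii).

(iii) We have $mu\equiv-1\pmod N$, and $\Theta u\equiv-1\pmod N$ by \eqref{sum}. Hence $m\equiv\Theta=\pm p^t\pmod N$.

(iv) Suppose $m=p^e$, and put $d=k+2e$. Then $N=(p^d-1)/(p^e-1)$, so $|H|$ divides $d$. Since $p^{|H|}>N>p^{d-e}>p^{d/2}$, we get $|H|=d$. The base $p$ expansion of $1/N=(p^e-1)/(p^d-1)$ has period $d$, and a period consists of $e$ digits $p-1$ and $d-e$ zeros. Therefore $\sum_{i<d}\{p^i/N\}=e$, and
\[
W(1)=\frac fd\Bigl(e-\frac d2\Bigr)=-\frac fd\cdot\frac k2 .
\]
By (i), $f=d$. Then $|C_0|=p^e-1$, so $C_0=\F_{p^e}^\ast$. This is a subfield example, a contradiction.
\end{proof}

\subsection{Sine sums over a subgroup containing two small integers}

We say that an integer lies in $H$ if its residue modulo $N$ does.

\begin{theorem}\label{sine}
For every $0<\eps<1$ there are $c>0$ and $k_0$ with the following property. Let $k\ge k_0$, and let $H$ be a subgroup of $\Z_N^\ast$ with $-1\notin H$ and $|H|\le k^3$. Suppose that $H$ contains a prime $p$ and an integer $g$ such that
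\[
|g|\ge2,\qquad p\nmid g,\qquad p^k\le N,\qquad |g|^{k^\eps}\le N .
\]
Then $M(H)\ge k^{1+c}$.
\end{theorem}

The powers of $p$ provide about $k$ separate scales of frequencies. We test $Z_H$ against a Riesz product (see \cite{Zy}) with one factor for each of many scales. The classical Riesz product gains a constant from each factor, which is not enough. Using $g$, we obtain either many more scales, or a gain of a power of $k$ from each factor. The use of bounded factors with controlled spectra is in the spirit of \cite{MPS}.

For the rest of this subsection, $\eps$ is fixed, implied constants may depend on $\eps$, and $k$ is large in terms of $\eps$. We shall have $c<1$, so we may assume that $M:=M(H)\le k^2$. Put
\begin{gather*}
J=\lfloor3\log_2k\rfloor+2,\qquad X=\lfloor N^{1/(2J)}\rfloor,\qquad b_0=\Bigl\lfloor\frac{\log X}{2\log p}\Bigr\rfloor,\\
U=\lfloor k^{\eps/6}\rfloor,\qquad r=\lceil40/\eps\rceil+2 .
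\end{gather*}
Since $N\ge2^k$, the number $X$ is large and $\log X\ge(\log N)/(3J)$. The hypotheses on $p$ and $g$ then give
\begin{equation}\label{sizes}
b_0+1\ge\frac k{6J},\qquad p^{b_0}\le X^{1/2},\qquad |g|^{2rU^5}\le X^{1/4}.
\end{equation}
For the last of these, note that $2rU^5\log|g|\le2rk^{-\eps/6}\log N$.

Integrals and convolutions are over $\R/\Z$. The \emph{spectrum} of a trigonometric polynomial is the set of its frequencies. Let $F_n(y)=\sum_{|x|<n}(1-|x|/n)e(xy)\ge0$ be the Fej\'er kernel. Define
\[
S=\{n\in\Z: |n|<X,\ n\text{ lies in }H\},\qquad P(y)=\sum_{n\in S}\Bigl(1-\frac{|n|}X\Bigr)\sin2\pi ny .
\]
Then $S\cap-S=\emptyset$. Expanding $F_X$, we find
\[
P(y)=\frac1N\sum_{j\in\Z_N}Z_H(j)F_X\Bigl(y-\frac jN\Bigr),\qquad \frac1N\sum_{j\in\Z_N}F_X\Bigl(y-\frac jN\Bigr)=1 .
\]
Hence
\begin{equation}\label{Pbound}
|P(y)|\le M\qquad\text{for all }y.
\end{equation}

We first show that two elements of $S\cup-S$ can be close to each other at only a few relative scales.

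\begin{lemma}\label{close}
There are positive numbers $x_1,\ldots,x_L$, with $L<J$, such that the following holds. If $n,n'$ are distinct positive elements of $S\cup-S$ and $\frac12\le n/n'\le\frac32$, then $|n/n'-1|\in[x_l/4,\,2x_l]$ for some $l$.
\end{lemma}

\begin{proof}
Let $\mathcal Q$ be the finite set of these ratios $n/n'$. Choose $z_1\in\mathcal Q$ with $x_1=|\log z_1|$ maximal. Given $z_l$, choose $z_{l+1}\in\mathcal Q$ with $x_{l+1}=|\log z_{l+1}|$ maximal subject to $x_{l+1}\le x_l/2$. Continue as long as possible. Each $z\in\mathcal Q$ then satisfies $x_l/2<|\log z|\le x_l$ for some $l$, and also $\frac12|\log z|\le|z-1|\le2|\log z|$. It remains to show that there are fewer than $J$ steps.

Suppose that $z_1,\ldots,z_J$ exist. Since $x_l>x_{l+1}+\cdots+x_J$, their $2^J$ subset products are distinct rational numbers. Each is a quotient of two positive integers less than $X^J$ and prime to $N$. As $X^{2J}\le N$, these products are distinct modulo $N$. They all lie in $H\cup-H$, which has at most $2k^3<2^J$ elements. This is a contradiction.
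\end{proof}

Next we define a set $\mathcal L$ of positive integers, a trigonometric polynomial $E_\Lambda$ for each $\Lambda\in\mathcal L$, and a threshold $\tau$. There are two cases.

\medskip\noindent
\textbf{Case A.} \emph{There are integers $a$ and $i$ with $1\le i\le U^4$ and $|\log(g^{2i}/p^a)|\le U^{-3}$.}

Then $a\ge1$ and $g^{2i}\ne p^a$. Let $\alpha$ be the larger and $\beta$ the smaller of $g^{2i}$ and $p^a$. Put $\xi=\alpha/\beta$ and $\theta=\log\xi$. Thus $0<\theta\le U^{-3}$ and $\xi^{rU}\le2$. Define
\[
\mathcal L=\{\beta^{rU}p^b:0\le b\le b_0\},\qquad
E_\Lambda(y)=\E\,e\bigl(\Lambda\xi^{u_1+\cdots+u_r}y\bigr),\qquad \tau=U^{-2^{-r-1}},
\]
where $\E$ is the average over independent $u_1,\ldots,u_r\in\{0,\ldots,U-1\}$.

\medskip\noindent
\textbf{Case B.} \emph{There are no such integers.}

Define
\[
\mathcal L=\{g^{2i}p^b:1\le i\le U^4,\ 0\le b\le b_0\},\qquad E_\Lambda(y)=e(\Lambda y),\qquad\tau=1 .
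\]
Here $|\mathcal L|=U^4(b_0+1)$, and the logarithms of the elements of $\mathcal L$ are more than $U^{-3}$ apart.

\medskip
In both cases, \eqref{sizes} gives $2\le\Lambda\le X^{3/4}$ for $\Lambda\in\mathcal L$. The frequencies of $E_\Lambda$ are products of powers of $p$ and $g^2$ with nonnegative exponents. Therefore
\begin{equation}\label{Eform}
E_\Lambda(y)=\sum_{n\in S\cap[\Lambda,2\Lambda]}\pi_\Lambda(n)e(ny),\qquad\pi_\Lambda(n)\ge0,\qquad\sum_n\pi_\Lambda(n)=1,\qquad2\Lambda\le X/2 .
\end{equation}
In Case A, the polynomial $E_\Lambda$ is very rarely larger than $\tau$. The proof is by Weyl differencing.

\begin{lemma}\label{weyl}
Assume Case A, and let $\Lambda\in\mathcal L$. Let $\nu$ be a nonnegative trigonometric polynomial with no frequency whose absolute value lies in
\begin{equation}\label{bands}
\bigcup_{j=1}^r\Bigl[\frac{\Lambda(\theta U)^j}{2U},\ 3\Lambda(\theta U)^j\Bigr].
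\end{equation}
Then $\int_{|E_\Lambda|>\tau}\nu\le5^{r^2}U^{1-r/2}\int\nu$.
\end{lemma}

\begin{proof}
Fix $1\le j\le r$. Apply the Cauchy--Schwarz inequality $j$ times, duplicating $u_1,\ldots,u_j$ in turn. This gives
\begin{equation}\label{box}
|E_\Lambda(y)|^{2^j}\le\E\,e\Bigl(\Lambda y\,\xi^{u_{j+1}+\cdots+u_r}\prod_{l=1}^j\bigl(\xi^{u_l}-\xi^{u_l'}\bigr)\Bigr),
\end{equation}
where the $u_l'$ are further independent variables in $\{0,\ldots,U-1\}$. All frequencies on the right are integers. Put $\Pi=\prod_{l\le j}|u_l-u_l'|$. By the mean value theorem and $\xi^{rU}\le2$, the frequency of a term has absolute value between $\Lambda\theta^j\Pi$ and $2\Lambda\theta^j\Pi$.

The probability that $\Pi=0$ is at most $j/U$. For $x\ge1$, the probability that $|u_l-u_l'|=x$ is at most $2/U$. So the expectation of $\Pi^{-1/2}$, restricted to $\Pi\ne0$, is at most $(4U^{-1/2})^j$. By Markov's inequality, $0<\Pi\le U^{j-1}$ has probability at most $4^jU^{-1/2}$. Thus the terms with $\Pi\le U^{j-1}$ have total weight at most $5^jU^{-1/2}$.

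Let $G_j$ be the contribution to \eqref{box} of the remaining terms. It is real, as one sees by exchanging $u_1$ and $u_1'$. We have
\[
0\le|E_\Lambda|^{2^j}\le5^jU^{-1/2}+G_j,
\]
and the frequencies of $G_j$ have absolute values in $[\Lambda(\theta U)^j/U,\ 2\Lambda(\theta U)^j]$. Multiplying these inequalities for $j=1,\ldots,r$, we obtain
\begin{equation}\label{prod}
|E_\Lambda|^{2^{r+1}-2}\le\prod_{j=1}^r\bigl(5^jU^{-1/2}+G_j\bigr).
\end{equation}
Expand the product, and consider a term containing at least one $G_j$. Let $j$ be the least index that occurs. Since $\theta U\le U^{-2}$, the factors of larger index change a frequency of $G_j$ by at most $4U^{-2}\Lambda(\theta U)^j$. So all frequencies of the term have absolute values in \eqref{bands}, and the term integrates to zero against $\nu$. It follows from \eqref{prod} that
\[
\int|E_\Lambda|^{2^{r+1}-2}\,\nu\le5^{r^2}U^{-r/2}\int\nu .
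\]
Finally, $|E_\Lambda|^{2^{r+1}-2}\ge\tau^{2^{r+1}}=1/U$ wherever $|E_\Lambda|>\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sine}]
\emph{Step 1: choice of scales.} Let $\mathcal F$ be the union of the intervals
\[
[1/100,\,1],\qquad [x_l/20,\ 16x_l]\quad(1\le l\le L),
\]
together with, in Case A only, the intervals
\[
\bigl[(\theta U)^j/(10U),\ 12(\theta U)^j\bigr]\quad(1\le j\le r).
\]
Choose the least element $\Lambda_1$ of $\mathcal L$, and delete every $\Lambda\in\mathcal L$ with $\Lambda_1/\Lambda\in\mathcal F$. This deletes $\Lambda_1$ itself. Repeat with the elements that remain, until none is left. We obtain $\Lambda_1<\cdots<\Lambda_R$ with
\begin{equation}\label{avoid}
\Lambda_{i'}/\Lambda_i\notin\mathcal F\qquad\text{whenever }i'<i.
\end{equation}
In particular $\Lambda_{i}\ge100\Lambda_{i-1}$.

In Case A the logarithms of the elements of $\mathcal L$ are at least $\log2$ apart. Each step therefore deletes $O(J\log U)$ elements, and $R\gg k/(\log k)^3$ by \eqref{sizes}. In Case B each step deletes $O(JU^3)$ elements, and $R\gg kU/(\log k)^2$. Since $U\ge k^{\eps/7}$, in both cases
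\begin{equation}\label{count}
R/\tau\ge48\,k^{1+c},\qquad\text{where }c=\eps\,2^{-r-4}.
\end{equation}

\emph{Step 2: the Riesz product.} Let $V_n=2F_{2n}-F_n$ be the de la Vall\'ee Poussin kernel, and put $K_i=V_{2\Lambda_i}-V_{\lfloor\Lambda_i/2\rfloor}$. Then $K_i$ is real and even, and $\int|K_i|\le6$. Its Fourier coefficient at $n$ equals $1$ if $\Lambda_i\le|n|\le2\Lambda_i$, and vanishes unless $\Lambda_i/2<|n|<4\Lambda_i$.

Let $Q_i=\operatorname{Im}E_{\Lambda_i}$. Let $Q_i'$ equal $Q_i$ where $|Q_i|\le\tau$, and $0$ elsewhere. Define
\[
h_i=\frac1{6\tau}K_i\ast Q_i',\qquad\rho_i=\prod_{i'\le i}(1+h_{i'}),\qquad\rho_0=1 .
\]
Each $h_i$ is a real trigonometric polynomial with $|h_i|\le1$, so $\rho_i\ge0$. In each term of the expanded product, the factor of largest index dominates the frequency. Hence $\int\rho_i=1$, and
\begin{equation}\label{spec}
\text{every nonzero frequency of }\rho_i\text{ has absolute value in }\bigcup_{i'\le i}[\Lambda_{i'}/4,\ 5\Lambda_{i'}].
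\end{equation}
By \eqref{Eform} we have $K_i\ast Q_i=Q_i$. Therefore
\begin{equation}\label{step}
\int P\rho_i-\int P\rho_{i-1}=\frac1{6\tau}\Bigl(\int PQ_i\,\rho_{i-1}-\int P\rho_{i-1}\cdot\bigl(K_i\ast(Q_i-Q_i')\bigr)\Bigr).
\end{equation}

\emph{Step 3: the first integral in \eqref{step} is at least $1/4$.} We have
\[
P(y)Q_i(y)=\frac12\sum_{n\in S}\sum_{n'}\Bigl(1-\frac{|n|}X\Bigr)\pi_{\Lambda_i}(n')\bigl(\cos2\pi(n-n')y-\cos2\pi(n+n')y\bigr),
\]
where $n'\in S\cap[\Lambda_i,2\Lambda_i]$. Suppose that $\sigma=n\pm n'$ is a nonzero frequency of $\rho_{i-1}$. By \eqref{spec}, $|\sigma|\in[\Lambda_{i'}/4,5\Lambda_{i'}]$ for some $i'<i$, so $|\sigma|\le\Lambda_i/20$. Then $|n|=n'\pm|\sigma|$, and Lemma~\ref{close} applies to $|n|$ and $n'$. It shows that $|\sigma|\in[\Lambda_ix_l/4,\,4\Lambda_ix_l]$ for some $l$. Comparing the two intervals gives $\Lambda_{i'}/\Lambda_i\in[x_l/20,16x_l]$, contrary to \eqref{avoid}.

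So only terms of frequency zero contribute. Since $S\cap-S=\emptyset$, these are the terms $\cos 2\pi(n-n')y$ with $n=n'$. By \eqref{Eform},
\[
\int PQ_i\,\rho_{i-1}=\frac12\sum_{n'}\Bigl(1-\frac{n'}X\Bigr)\pi_{\Lambda_i}(n')\ge\frac14 .
\]

\emph{Step 4: the second integral in \eqref{step} has absolute value at most $1/8$.} In Case B it vanishes, because $Q_i'=Q_i$. In Case A, put $\nu=|K_i|\ast\rho_{i-1}$. This is a nonnegative trigonometric polynomial with $\int\nu\le6$, and its spectrum is contained in that of $\rho_{i-1}$. By \eqref{avoid} and \eqref{spec}, it satisfies the hypothesis of Lemma~\ref{weyl} with $\Lambda=\Lambda_i$.

The function $Q_i-Q_i'$ is bounded by $1$ in absolute value, and it vanishes where $|E_{\Lambda_i}|\le\tau$. Using \eqref{Pbound} and the evenness of $K_i$, we bound the integral by
\[
M\int_{|E_{\Lambda_i}|>\tau}\nu\le6\cdot5^{r^2}k^2U^{1-r/2}.
\]
This is at most $1/8$ for large $k$, since $U^{r/2-1}\ge U^{20/\eps}\ge k^{20/7}$.

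\emph{Step 5: conclusion.} By Steps 3 and 4, each increment in \eqref{step} is at least $1/(48\tau)$. Also $\int P\rho_0=0$. Since $\rho_R\ge0$ and $\int\rho_R=1$, it follows from \eqref{Pbound} and \eqref{count} that
\[
M\ge\int P\rho_R\ge\frac R{48\tau}\ge k^{1+c}.\qedhere
\]
\end{proof}

\subsection{The finiteness theorem}

\begin{theorem}\label{sharp}
Let $\eps>0$. Every sporadic graph satisfies
\[
\log N\ll_\eps k^\eps\log m_0\qquad\text{and}\qquad f\ll_\eps k^{2+\eps}.
\]
\end{theorem}

\begin{proof}
We may assume $\eps<1$. Let $H=\langle p\rangle$. Then $-1\notin H$ and $|H|\le f$. The bound on $f$ follows from Lemma~\ref{param}(i) and Lemma~\ref{upper}. By Lemma~\ref{param}(iii) and (iv), we have $m_0\ge2$, and one of $\pm m_0$ lies in $H$. Call it $g$.

Let $c$ and $k_0$ be given by Theorem~\ref{sine}. By Lemma~\ref{upper} there is $k_1\ge k_0$, depending only on $\eps$, such that
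\[
|H|\le k^3\quad\text{and}\quad M(H)<k^{1+c}\qquad\text{whenever }k\ge k_1 .
\]
Suppose $k\ge k_1$. Since $p^k<N$, every hypothesis of Theorem~\ref{sine} holds except possibly $|g|^{k^\eps}\le N$. The conclusion of that theorem fails, so this hypothesis fails as well. Thus $\log N<k^\eps\log m_0$.

Suppose $k<k_1$. Then $f\ll_\eps1$. As $N$ divides the nonzero integer $g^f-1$, we get $N\le m_0^f+1$, and so $\log N\ll_\eps\log m_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $0<\delta<1$. We have $k\log p<\log N$, and in particular $k\ll\log N$. Theorem~\ref{sharp} therefore gives
\[
(\log N)^{1-\delta}\ll_\delta\log m_0,\qquad
\log q=f\log p\ll_\delta k^{1+\delta}\log N\ll(\log N)^{2+\delta}.
\]
Take $\delta$ small in terms of $\eps$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
If $\log m\le(\log N)^{1-\eps}$, then Theorem~\ref{main} gives $\log N\le c_\eps(\log N)^{1-\eps^2}$. This bounds $N$, and hence $m$. A bound on $m$ gives a bound on $q$, again by Theorem~\ref{main}.
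\end{proof}

\section{Concluding remarks}

We have shown that the order of a sporadic cyclotomic strongly regular graph is bounded by a function of the ratio of its eigenvalue multiplicities. In the language of codes, only finitely many two-weight irreducible cyclic codes of the form considered here, other than subfield and semi-primitive codes, have weight frequencies in a bounded ratio.

The set $I$ in the proof of Lemma~\ref{param} is a cyclic difference set of density about $1/m$. For $m=2$ it has the Paley--Hadamard parameters $(4p^k-1,\,2p^k-1,\,p^k-1)$. This case covers nine of the eleven known graphs, including all the sporadic graphs that underlie the families in \cite{FMX}. By Corollary~\ref{cor}, there are only finitely many sporadic starting points of this kind, even when all primes $p$ and all indices of $\langle p\rangle$ are allowed.

Two problems remain. The first is the range $\exp((\log N)^{1-\eps})<m<\sqrt N$. There $\pm m$ is too large to serve as the integer $g$ in Theorem~\ref{sine}, and a different idea seems to be needed. The second is effectivity. Our only ineffective step is Theorem~\ref{dav}, which rests on Siegel's theorem. In the index $2$ case the bound on $f$ in Lemma~\ref{upper} amounts to a lower bound for class numbers of imaginary quadratic fields, so some input of this kind is to be expected. An effective form of Theorem~\ref{dav} would make all our constants effective, and would reduce Conjecture~\ref{conj} for each fixed $m$ to a finite computation.

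\end{document}
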